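# Potential Angular Momentum Inside a Dressed Quark and a Dressed Gluon at Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ji and Jaffe-Manohar definitions of quark orbital angular momentum differ by the potential angular momentum, which vanishes for a dressed quark at one loop. We show that it is nonzero at two loops. Using light-front Hamiltonian perturbation theory, we obtain its complete $O(\alpha_s^2)$ distribution at nonzero impact parameter for a massless dressed quark and a dressed gluon. The sea-quark part is also obtained for arbitrary masses and is positive everywhere. These results determine the two-loop mixing of the potential angular momentum with the quark and gluon helicities in any hadron. For the electron in QED, the two definitions differ by $-\frac{5}{24}(\alpha/\pi)^2\ln(\mu^2/m^2)$ plus a scale-independent term.

## I. Introduction

Quark helicity accounts for only a fraction of the proton spin [1], and part of the remainder is expected to be orbital angular momentum (OAM). Two definitions of quark OAM are in common use: the canonical one of Jaffe and Manohar (JM) [2] and the kinetic one of Ji [3]; see Ref. [4] for reviews. Their difference is the potential angular momentum [5,6]. Burkardt related it to the torque on a quark leaving the target [7], and lattice calculations find that it is nonzero in the proton [8].

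In perturbation theory the difference has been hard to find. A nonzero one-loop value for the electron [9] was traced by Ji, Schäfer, Yuan, Zhang and Zhao to a missing term in the regularization, and the correct value is zero [10]. Singh, Saha, Mukherjee and Mathur [11] studied the impact-parameter densities of Ref. [12] for a quark dressed with one gluon. They found that the potential term also vanishes as a density, so that the kinetic and canonical quark distributions agree. The gluon part was added in Ref. [13].

Two studies go further. Amor-Quiroz, Burkardt, Focillon and Lorcé considered the scalar diquark model at two loops [14]. They showed that the double ultraviolet pole cancels, and related this to the absence of torque in a two-body system. They left the single pole undetermined, and left QED and the quark target for future work. Hatta and Yao studied the one-loop evolution of the potential angular momentum [15]. That evolution is homogeneous, so it produces nothing if the three-parton correlators vanish initially.

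In this work we calculate the first nonvanishing term in QCD. Let $L_{\rm pot}^f=L^f_{\rm Ji}-L^f_{\rm JM}$ for flavor $f$, and let $a_s=\alpha_s/4\pi$. For a massless parton of positive helicity and $b_\perp\neq0$, we find

$$
\langle L^f_{\rm pot}\rangle(b_\perp)=\frac{a_s^2}{\pi b_\perp^2}\times
\begin{cases}\delta_{ff_0}\,c_{\rm NS}+c_{\rm PS}&\text{quark of flavor }f_0,\\ c_G&\text{gluon,}\end{cases}
\tag{1}
$$

where

$$
c_{\rm NS}=-6C_F\Big(C_F-\frac{C_A}{2}\Big),\qquad c_{\rm PS}=\frac83C_FT_F,\qquad c_G=T_F\Big(4C_F+\frac{10}{3}C_A\Big).
\tag{2}
$$

The same coefficients give an inhomogeneous term in the evolution of $L_{\rm pot}$ for any target. To our knowledge, they have not been calculated before.

Section II defines the density and Section III gives the light-front rules. Section IV derives Eqs. (1) and (2) and the massive sea distribution. Section V extracts the form factor and its scale dependence. Section VI contains checks and consequences, and Section VII concludes.

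## II. Kinetic and canonical decompositions of the angular momentum density

With $D^\mu=\partial^\mu+igA^\mu$, the quark parts of the two energy-momentum tensors are

$$
T^{+k}_{\rm kin}=\tfrac12\bar\psi\gamma^+i\overleftrightarrow D^k\psi,\qquad
T^{+k}_{\rm can}=\tfrac12\bar\psi\gamma^+i\overleftrightarrow\partial^k\psi .
$$

Their difference is

$$
T^{+k}_{\rm pot}=-g\,\bar\psi\gamma^+A^k\psi .
\tag{3}
$$

All results are even in $g$, so the sign convention in $D^\mu$ does not matter. We use the gauge $A^+=0$ with the antisymmetric boundary condition. In this gauge the light-front gauge-invariant extension of $T_{\rm can}$ reduces to $T_{\rm can}$ itself [6].

Let $\langle T^{+k}\rangle=\langle p'|T^{+k}(0)|p\rangle/2P^+$, where the two states have the same helicity and $\Delta=p'-p$ has $\Delta^+=0$. The distribution is [11,12]

$$
\langle L_{\rm pot}\rangle(b_\perp)=\epsilon^{jk}b^j\int\frac{d^2\Delta}{(2\pi)^2}\,e^{-i\Delta\cdot b}\,\langle T^{+k}_{\rm pot}\rangle .
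\tag{4}
$$

Transverse integrals are regulated dimensionally, and operators are renormalized in the $\overline{\rm MS}$ scheme.

## III. Two- and three-parton states in the two-component formalism

We use the light-front Hamiltonian with the constrained fields eliminated [16], and set $P^+=1$. A parton is labeled by its plus and transverse momenta, as in $(y,l)$. Transverse vectors are written as complex numbers, $l=l^1+il^2$, and a bar denotes complex conjugation. The transverse velocity is $v_l=l/y$. For momentum fractions we write $y'=1-y$ and $t'=1-t$.

Mode operators are normalized to $\delta(k^+-k'^+)\delta^2(k-k')$. A gluon mode then enters $A^\perp$ with the factor $N_y\epsilon_\pm$, where $N_y=(16\pi^3y)^{-1/2}$ and $\epsilon_\pm=(1,\pm i)/\sqrt2$.

Quarks are massless until Section IV D. It is enough to give the rules for the helicity-up quark field $\xi$. Reflection in the transverse plane reverses all helicities and conjugates all momenta, and so supplies the other amplitudes.

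The quark-gluon vertices are $\sqrt2\,gN$ times a color matrix times the entries below. Here $N$ and $v_G$ refer to the gluon.

| Process | Gluon helicity $+$ | Gluon helicity $-$ |
|---|---|---|
| quark $p\to p'$ and a gluon | $\bar v_G-\bar v_{p'}$ | $v_G-v_p$ |
| antiquark $p\to p'$ and a gluon | $-(\bar v_G-\bar v_p)$ | $-(v_G-v_{p'})$ |
| gluon $\to$ quark $k$ and antiquark $n$ | $v_G-v_n$ | $\bar v_G-\bar v_k$ |

Consider a gluon of helicity $+$, color $c$ and plus momentum $w$. It splits into gluons $(y,l)$ of color $a$ and $(u,q)$ of color $d$ with the vertex

$$
\sqrt2\,g\,\frac{N_yN_u}{N_w}\,if^{adc}\left\{\bar v_q-\bar v_l,\ \ \frac{y^2}{w^2}(v_q-v_l),\ \ \frac{u^2}{w^2}(v_q-v_l),\ \ 0\right\}
\tag{5}
$$

for $(\lambda_l\lambda_q)=(++),(+-),(-+),(--)$.

There are two instantaneous vertices.

- **Instantaneous quark.** This gives $2g^2NN'/p^+$, where $p^+$ is measured along the fermion flow. Along that flow, the first gluon is an emitted $+$ or an absorbed $-$. The second is an emitted $-$ or an absorbed $+$.
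- **Instantaneous gluon.** For plus momentum $w$, this gives $4g^2/(16\pi^3w^2)$ times two currents. The quark current is $T^c$. The gluon current conserves helicity and equals $T_A^c\,(p^++p'^+)/(2\sqrt{|p^+p'^+|})$, with $(T_A^c)_{ad}=-if^{cad}$. Pair creation follows by crossing.

The tree-level wave functions are

$$
\psi_2=-\frac{V}{M_2^2},\qquad \psi_3=-\frac{\sum V\psi_2+V_{\rm inst}}{M^2},
\tag{6}
$$

where $M_2^2$ and $M^2$ are the squared invariant masses of the two- and three-parton states.

## IV. Potential angular momentum distributions in front form

### A. Overlap representation

The operator (3) changes the number of partons by one. An $n$-parton component is of order $g^{n-1}$, so the overlap of $n$ with $n+1$ partons starts at order $g^{2n}$.

The overlap of one with two partons vanishes to all orders. It has the form $\psi_1^*\int du\,d^2q\,h(u)\,\psi_2(u,q)$, with polarization vectors and exact wave functions, or the conjugate form. Since wave functions depend only on relative momenta, it is independent of $\Delta$. A constant transverse vector has no matrix element between states of equal $J^z$.

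This argument extends the one-loop observation of Ref. [10]. It holds for any quark mass. It also holds for every three-parton operator without transverse derivatives, whatever its weight in the plus momenta. In particular, the one-loop counterterms of this form contribute nothing at order $g^4$.

The complete order-$g^4$ matrix element is therefore an overlap of the tree-level $\psi_2$ and $\psi_3$. In the two-parton state, let the spectator have momentum $(u,q)$ and the active parton $(x,-q)$, with $x=1-u$. Let $\Phi^k(u,q)$ be the two-parton amplitude obtained by applying $-g\int\xi^\dagger A^k\xi$ to the three-parton state. Then

$$
\langle T^{+k}_{\rm pot}\rangle=\sum\int du\,d^2q\,\Big[\psi_2^*(u,q-u\Delta)\,\Phi^k(u,q)+\Phi^{k*}(u,q-u\Delta)\,\psi_2(u,q)\Big].
$$

Thus $b=-ur$, where $r$ is conjugate to $q$. With $\Phi_{R,L}=\Phi^1\pm i\Phi^2$,

$$
L_{\rm pot}=2\,{\rm Re}\sum\int du\,d^2q\;u\,\psi_2^*\,\big(\partial_{\bar q}\Phi_L-\partial_q\Phi_R\big).
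\tag{7}
$$

The density (4) follows by transforming both factors to $r$ space. Absorbing a $+$ gluon or creating a $-$ gluon contributes a factor $-\sqrt2gN$ to $\Phi_L$. The opposite helicities contribute in the same way to $\Phi_R$.

For massless partons, $\psi_2$ is proportional to $1/q$ or $1/\bar q$, and the bracket in Eq. (7) will turn out to be proportional to $\psi_2$. The unitary Fourier transform of $1/q$ has modulus $1/|r|$, and $d^2r/r^2=d^2b/b^2$. Hence

$$
L_{\rm pot}=a_s^2\,c\int\frac{d^2q}{\pi|q|^2}
\qquad\text{corresponds to}\qquad
\langle L_{\rm pot}\rangle(b_\perp)=\frac{a_s^2\,c}{\pi b_\perp^2}.
\tag{8}
$$

It remains to calculate $c$.

Let the two partons that merge at the operator be $(y,l)$ and $(z,k)$, with relative momentum $\ell$. We use

$$
\begin{gathered}
y=xt,\quad z=xt',\quad w=u+y,\quad l=\ell-tq,\quad K=-k=\ell+t'q,\\
M^2=\frac{|\ell|^2+tt'|q|^2/u}{xtt'} .
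\end{gathered}
\tag{9}
$$

They can merge in two ways.

*Absorption.* A quark absorbs the gluon $(y,l)$, of helicity $\lambda$. Write $\psi_2=\sqrt2gN_*\phi$ and $\psi_3=2g^2N_*N_yW_\lambda/M^2$. Here $N_*=N_u$ for a quark target and $N_*=N_1$ for a gluon target. Equation (7) gives

$$
c_{\rm abs}=-8\int_0^1 du\,\nu\,|q|^2\phi^*\big(\partial_{\bar q}I_+-\partial_qI_-\big),\qquad
I_\lambda=\int_0^1\frac{dt}{t}\int\frac{d^2\ell}{\pi}\frac{W_\lambda}{M^2},
\tag{10}
$$

with $\nu=1$ for the quark and $\nu=u$ for the gluon.

*Annihilation.* A quark-antiquark pair turns into the active gluon, of helicity $\lambda$. Write $\psi_2=\sqrt2gN_x\phi_\lambda$. Let $J=\int dy\,d^2\ell\,\psi_3$, with the pair contracted with the color matrix of the operator. Then

$$
a_s\,c_{\rm ann}=4\int_0^1du\,\frac ux\,|q|^2\big(\phi_+^*\partial_q-\phi_-^*\partial_{\bar q}\big)J .
\tag{11}
$$

Sums over colors and spectator helicities are implied. Terms in $I$ and $J$ that do not depend on $q$ drop out. These include all ultraviolet divergences of the $\ell$ integral (Appendix A).

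### B. Dressed quark

For absorption the spectator is a gluon, with $\phi=-1/q$ for helicity $+$ and $\phi=-x/\bar q$ for helicity $-$. The color sum turns $W$ into $C_F\big(C_FW^0-\frac12C_AW^1\big)$. The abelian amplitude $W^0$ and the color-ordered amplitude $W^1$ are given in Appendix B. Each integral $I$ is a coefficient $\hat I$ times one function of $q$:

| $\lambda_l\lambda_q$ | Function | $\hat I^0$ | $\hat I^1$ |
|---|---|---|---|
| $++$ | $\bar q/q$ | $-1$ | $-\int dt/t$ |
| $-+$ | $\ln q\bar q$ | $-u/2$ | $-\int dt\,u/(tw)$ |
| $+-$ | $\ln q\bar q$ | $0$ | $-\int dt\,uz/(tw)$ |
| $--$ | $q/\bar q$ | $-x/2$ | $-\int dt\,z/t$ |

Equation (10) becomes $8\int du\,[\hat I_{++}-\hat I_{-+}+x(\hat I_{+-}-\hat I_{--})]$. The poles at $t=0$ cancel between the two helicities of the absorbed gluon. For $W^1$ the bracket is

$$
-\int_0^1dt\,\frac{x(1-xz)}{w}=u\ln u-x^2 .
$$

Therefore

$$
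c_{\rm abs}=8C_F\int_0^1du\Big[C_F\Big(-1+\frac u2+\frac{x^2}2\Big)-\frac{C_A}2\big(u\ln u-x^2\big)\Big]
=-\frac{14}{3}C_F\Big(C_F-\frac{C_A}2\Big).
\tag{12}
$$

For annihilation the spectator is a quark, with $\phi_+=1/q$ and $\phi_-=u/\bar q$. If $J^d=a_s\,j(u)\,T^d\ln|q|^2$, Eq. (11) gives $c_{\rm ann}=4C_F\int du\,u\,j$. There are two terms.

In the direct term, the operator annihilates the pair that was created together. Transverse gluon exchange is odd in $\ell$ and drops out. Instantaneous exchange gives $\psi_3=-4g^2/(16\pi^3x^2M^2)$. Summing over the two helicity states of the pair,

$$
j_{\rm dir}=8T_F\int_0^1dt\,tt'=\frac43T_F .
\tag{13}
$$

In the exchange term, the antiquark annihilates the original quark. That quark first goes to $(y,l)$ by emitting a gluon with $v_G=-l/y'$. The gluon then creates the spectator and the antiquark $(z,k)$. This gives $\psi_3=-2g^2E/(16\pi^3M^2)$, with

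$$
E=\frac1{y'}\Big[\frac{v_G-v_k}{l}+\frac{y(\bar v_G-\bar v_q)}{\bar l}\Big]+\frac2{y'^2}
\ \xrightarrow{\ \ell\to\infty\ }\ \frac{1+z}{y'z}.
$$

The color factor is $C_F-C_A/2$, and exchanging the two quarks gives a minus sign. By Eq. (A2),

$$
j_{\rm ex}=-\Big(C_F-\frac{C_A}2\Big)\frac2x\int_0^xdy\,\frac{y(1+x-y)}{1-y}
=\Big(C_F-\frac{C_A}2\Big)(x+2\ln u).
\tag{14}
$$

The direct term is present for every flavor and gives $c_{\rm PS}=\frac83C_FT_F$. The exchange term gives $-\frac43C_F(C_F-C_A/2)$. Like Eq. (12), it requires $f=f_0$. The sum of these two is $c_{\rm NS}$.

### C. Dressed gluon

For absorption, take the quark to be active and the antiquark to be the spectator. By charge conjugation, the opposite assignment doubles the result. On the helicity-up line, $\phi=x/\bar q$ for a target of helicity $\lambda_G=+$, and $\phi=-u/q$ for $\lambda_G=-$. By reflection, the helicity-down line with $\lambda_G=+$ contributes minus the helicity-up line with $\lambda_G=-$.

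The color sum now gives $T_F\big[(C_F-\frac12C_A)W^0+\frac12C_AW^1\big]$. The amplitudes in Appendix B integrate to:

| $\lambda_G\lambda_l$ | Function | $\hat I^0$ | $\hat I^1$ |
|---|---|---|---|
| $++$ | $\ln q\bar q$ | $-x\int dt\,t'/t$ | $x+\ln u$ |
| $+-$ | $q/\bar q$ | $-x\int dt\,t'^2/t$ | $x/2$ |
| $--$ | $\ln q\bar q$ | $\int dt\,t'(u/t+1+x)$ | $\ln u-u/2$ |
| $-+$ | $\bar q/q$ | $u\int dt\,t'/t$ | $-u$ |

Equation (10) becomes $16\int du\,[ux(\hat I_{+-}-\hat I_{++})+u^2(\hat I_{--}-\hat I_{-+})]$. The poles at $t=0$ cancel again. The integrals for $W^0$ and $W^1$ are

$$
\int_0^1du\,\frac{ux^2+u^2(1+x)}2=\frac14,\qquad
\int_0^1du\Big[-ux\Big(\frac x2+\ln u\Big)+u^2\Big(\frac u2+\ln u\Big)\Big]=\frac19 .
$$

Hence

$$
c_{\rm abs}=T_F\Big(4C_F-\frac{10}9C_A\Big).
\tag{15}
$$

Annihilation uses the same three-parton amplitudes, now with the gluon $(y,l)$ as spectator. In Appendix B we find, for spectator helicity $+$ and $-$ respectively,

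$$
J^d_{(+)}=a_sT_F\,T_A^d\,\frac{3y+y^2}{3\sqrt y}\,\ln|l|^2,\qquad
J^d_{(-)}=a_sT_F\,T_A^d\,\frac{y'^2}{3\sqrt y}\,\frac l{\bar l}.
\tag{16}
$$

The two-gluon wave functions follow from Eq. (5) and carry the color matrix $T_A^d$. For spectator helicity $+$ they are $\phi_+=1/(\sqrt y\,l)$ and $\phi_-=y^{3/2}/\bar l$. For spectator helicity $-$ they are $\phi_+=y'^2/(\sqrt y\,\bar l)$ and $\phi_-=0$. Equation (11) gives

$$
c_{\rm ann}=\frac43C_AT_F\int_0^1dy\,\big[y(1+y)(3+y)+y'^3\big]=\frac{40}9C_AT_F .
\tag{17}
$$

The sum of Eqs. (15) and (17) is $c_G$. This completes the derivation of Eqs. (1) and (2).

### D. Sea distribution in a massive dressed quark

Give the target quark a mass $m$ and the sea quark a mass $m_f$. For $f\neq f_0$, the direct term is the whole two-loop result.

The operator annihilates only pairs of opposite helicity, for which the transverse vertex is still odd in $\ell$. The instantaneous vertex conserves the helicity of the target quark. We therefore need only $\phi_+=\bar q/D$ and $\phi_-=uq/D$, where $D=|q|^2+x^2m^2$.

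The three-parton energy denominator is $D/(ux)+(|\ell|^2+m_f^2)/(xtt')$. Up to a constant and the color matrix, this gives the usual vacuum polarization function,

$$
J=8a_sT_F\int_0^1dt\,tt'\,\ln\big(|q|^2+B^2\big),\qquad B^2=x^2m^2+\frac{u\,m_f^2}{tt'} .
$$

Equation (7) then reads

$$
L^f_{\rm pot}=32a_s^2C_FT_F\int_0^1du\,u\int_0^1dt\,tt'\int\frac{d^2q}\pi\frac{|q|^2}{D\,(|q|^2+B^2)} .
\tag{18}
$$

Transforming the two factors with Eq. (A3), we obtain

$$
\langle L^f_{\rm pot}\rangle(b_\perp)=\frac{32a_s^2C_FT_F}{\pi}\int_0^1\frac{du}u\int_0^1dt\;tt'\,xmB\;
K_1\Big(\frac{xmb_\perp}u\Big)K_1\Big(\frac{Bb_\perp}u\Big).
\tag{19}
$$

This is strictly positive for every $b_\perp>0$. Since $sK_1(s)\le1$, with limit $1$ as $s\to0$, it is bounded by the massless result and approaches it at small $b_\perp$.

## V. Extraction of the form factor and its scale dependence

The part of the matrix element that contributes to Eq. (4) defines a form factor,

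$$
\langle T^{+k}_{\rm pot}\rangle=-\frac i2\,\epsilon^{kj}\Delta^jF(\Delta_\perp^2)+(\text{term along }\Delta^k).
$$

The integrated value is $L_{\rm pot}=F(0)$. The density is $-\frac12\,b\cdot\nabla\tilde F(b)$, where $\tilde F$ is the Fourier transform of $F$.

For a massless parton, $F$ at fixed order is a polynomial in $\ln(\mu^2/\Delta_\perp^2)$. At $b_\perp\ne0$ this logarithm transforms into $1/(\pi b_\perp^2)$, whereas higher powers would produce logarithms of $b_\perp$. Equation (8) therefore implies

$$
F=a_s^2\Big[c\,\ln\frac{\mu^2}{\Delta_\perp^2}+\text{const}\Big].
\tag{20}
$$

So there is no double ultraviolet pole, as was found in the diquark model [14], but there is a single pole.

Anomalous dimensions in $\overline{\rm MS}$ depend neither on the state nor on the masses [17]. To turn Eq. (20) into an evolution equation, we list the operators with which $T^{+k}_{\rm pot}$ can mix at $\Delta^+=0$. Dimension counting allows three-parton operators without transverse derivatives. It also allows two-parton operators with one factor of mass or transverse momentum. Symmetries restrict the latter as follows.

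1. The mass term would correlate the average transverse momentum with the transverse spin. Time reversal forbids this for the antisymmetric boundary condition [14].
2. The operator (3) is invariant under transverse boosts, so the momentum factor can only be $\Delta$.
3. Longitudinal boost invariance makes the coefficient independent of the plus momentum of the parton.
4. Rotations and reflections leave only $\epsilon^{kj}\Delta^j$ times a helicity density as a contribution to $L_{\rm pot}$. Charge conjugation gives quarks and antiquarks equal weight.

The three-parton operators have vanishing one-loop matrix elements by Section IV A. Equation (20) for the quark and gluon states therefore fixes all the two-parton coefficients:

$$
\boxed{\;\frac{dL^f_{\rm pot}}{d\ln\mu^2}=a_s\,\mathcal H^f+a_s^2\big[c_{\rm NS}\,\Delta\Sigma_f+c_{\rm PS}\,\Delta\Sigma+c_G\,\Delta G\big]+O(a_s^3).\;}
\tag{21}
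$$

Here $\Delta\Sigma_f=\Delta q_f+\Delta\bar q_f$, $\Delta\Sigma=\sum_f\Delta\Sigma_f$, and $\Delta G$ is the gluon helicity. The term $\mathcal H^f$ is linear in the three-parton correlators. Its leading order is the evolution studied in Ref. [15]; we have not calculated its $O(a_s)$ correction.

For a massless sea flavor in a massive quark we can also obtain the constant. In $2-2\epsilon$ transverse dimensions,

$$
J=-8a_sT_F\,\Gamma(\epsilon)\int_0^1dt\,tt'\Big(\frac{u\,\mu^2e^{\gamma_E}}{tt'D}\Big)^{\epsilon}.
$$

The spin-dependent part of $\psi_2$ is proportional to $[\sigma^j,\sigma^k]q^j$ and acquires no $\epsilon$ dependence. The angular average in $q$ supplies a factor $1/(1-\epsilon)$. With Eq. (A4), Eq. (18) becomes

$$
32a_s^2C_FT_F\Big(\frac{\mu^2e^{\gamma_E}}{m^2}\Big)^{2\epsilon}\frac{\Gamma(2\epsilon)}{1+\epsilon}
\int_0^1du\,u^{1+\epsilon}x^{-4\epsilon}\int_0^1dt\,(tt')^{1-\epsilon}.
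$$

To first order in $\epsilon$, the two integrals are $\frac12(1+\frac{11}2\epsilon)$ and $\frac16(1+\frac53\epsilon)$. Subtracting the pole gives

$$
L^f_{\rm pot}(\mu)=\frac83\,a_s^2C_FT_F\Big(\ln\frac{\mu^2}{m^2}+\frac{37}{12}\Big),
\tag{22}
$$

whose logarithm agrees with Eq. (21).

## VI. Analysis of the results

### A. Checks

All momentum-fraction integrals converge once the helicities are summed. The result therefore does not depend on how the soft-gluon pole is regulated.

The amplitude $J$ is the pair-annihilation part of a one-loop matrix element of the quark current. It can be tested by adding the diagonal overlap of two-parton states. Its divergence is restored by $\ln|q|^2\to\ln(|q|^2/\Lambda^2)$.

For the abelian quark vertex, the diagonal overlap and the normalization of the states give

$$
2a_s\ln\Lambda^2\Big[\int_\delta^u\frac{d\eta}\eta\Big(1+(1-\eta)\big(1-\tfrac\eta u\big)\Big)-\ln\frac u{\delta^2}+\frac32\Big]=a_s(x+2\ln u)\ln\Lambda^2 ,
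$$

where $\delta\to0$ is a cutoff on the gluon plus momentum. This cancels the divergence of Eq. (14), as the Ward identity requires.

For the gluon, in units of $2a_sT_FT_A^d/\sqrt y$, the helicity-conserving diagonal overlap has the divergence

$$
\ln\Lambda^2\int_0^yd\eta\Big[(1-\eta)\Big(1-\frac\eta y\Big)+\frac{\eta^2}y\Big]=\frac{3y+y^2}6\ln\Lambda^2 .
$$

This cancels the divergence of $J_{(+)}$. The helicity-flip overlap is

$$
\frac l{\bar l}\int_0^yd\eta\,\eta\Big[\frac{1-\eta}y+1-\frac\eta y\Big]=\frac{3y-y^2}6\,\frac l{\bar l}.
$$

Added to $J_{(-)}$, it gives a total proportional to $y'^2+3y-y^2=1+y=(p+p')^+$, as Lorentz covariance requires. This last check tests the finite terms of the $\ell$ integration.

### B. Consequences

For $SU(3)$ the coefficients are $c_{\rm NS}=4/3$, $c_{\rm PS}=16/9$ and $c_G=23/3$. Summing over $n_f$ flavors, a dressed quark of any mass satisfies

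$$
\frac{d(L_{\rm Ji}-L_{\rm JM})}{d\ln\mu^2}=\Big(\frac{\alpha_s}{4\pi}\Big)^2\Big(\frac43+\frac{16}9n_f\Big)+O(\alpha_s^3).
\tag{23}
$$

The agreement of the kinetic and canonical distributions in Ref. [11] is thus special to one loop.

QED corresponds to $C_F=T_F=1$ and $C_A=0$. With one lepton flavor, $c_{\rm NS}+c_{\rm PS}=-10/3$, so for the electron

$$
\frac{d(L_{\rm Ji}-L_{\rm JM})}{d\ln\mu^2}=-\frac5{24}\Big(\frac\alpha\pi\Big)^2+O(\alpha^3).
\tag{24}
$$

This confirms the suggestion in Ref. [10] that the potential term may start at order $\alpha^2$.

For a hadron, Eq. (21) shows that the Wandzura-Wilczek approximation is not preserved by two-loop $\overline{\rm MS}$ evolution. Even if every three-parton correlator vanishes at one scale, the helicities generate $L_{\rm pot}$ at other scales.

The gluon term also matters at large scales, because $a_s\Delta G$ tends to a constant as $\mu\to\infty$ [18]. If that constant is nonzero, the source in Eq. (21) is effectively of order $a_s$. Since $\int a_s\,d\ln\mu^2$ diverges, $L^f_{\rm pot}$ and $\mathcal H^f$ cannot then both tend to zero. The decay $L_{\rm pot}\to0$ suggested by one-loop evolution [15] therefore has to be reconsidered in the singlet channel.

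## VII. Conclusions

We have shown that the Ji and Jaffe-Manohar quark OAM differ at two loops for a quark, a gluon and an electron. The overlap of one- and two-parton states vanishes to all orders, so the first effect comes from the interference of two- and three-parton states.

For massless partons, Eq. (1) gives the complete density at nonzero impact parameter, with all color structures. Equation (19) gives the sea density for arbitrary masses. Equation (21) gives the helicity source in the evolution of the potential angular momentum of any hadron.

We have not calculated the mass dependence of the valence density, the constants in Eq. (20) and its massive counterparts other than Eq. (22), or the two-loop mixing among three-parton operators.

## Appendix A: Integrals used to calculate the distributions

If the two merging partons come from a single three-point vertex, that vertex is linear in $\ell$. The denominator $M^2$ depends on $\ell$ only through $|\ell|^2$, so such a term vanishes in dimensional regularization.

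Every other term is at most logarithmically divergent, with a divergence independent of $q$. Terms of order $\epsilon$ in the numerators therefore change only the $q$-independent constant. Up to that constant, dimensional regularization is equivalent to integrating over a large disk centered at $\ell=0$.

The angular average of $1/(\ell-s)$ is $-\theta(|s|-|\ell|)/s$. Hence

$$
\int\frac{d^2\ell}\pi\frac1{\ell-s}=-\bar s,\qquad
\int\frac{d^2\ell}{\pi}\Big\{\frac1l,\ \frac1K,\ \frac1{lK}\Big\}=\Big\{-t\bar q,\ \ t'\bar q,\ \ -\frac{\bar q}q\Big\}.
\tag{A1}
$$

Now let $W$ be invariant under a common rotation and a common rescaling of $\ell$ and $q$. Let $W_\infty$ be the large-$\ell$ limit of its angular average. The poles $1/l$ and $1/K$ are integrable, so dimensional analysis gives

$$
\int\frac{d^2\ell}\pi\frac W{M^2}=-xtt'\,W_\infty\ln\frac{|q|^2}{\Lambda^2}+\text{const},\qquad
\hat I=-\int_0^1dt\,z\,W_\infty .
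\tag{A2}
$$

For the massive case we use

$$
\int\frac{d^2q}{2\pi}\,\frac{q^je^{iq\cdot r}}{|q|^2+B^2}=i\,\frac{r^j}{|r|}\,BK_1(B|r|),
\tag{A3}
$$

$$
\int\frac{d^{2-2\epsilon}q}{\pi^{1-\epsilon}}\frac{|q|^2}{(|q|^2+B^2)^{2+\epsilon}}=\frac{(1-\epsilon)\,\Gamma(2\epsilon)}{\Gamma(2+\epsilon)}\,B^{-4\epsilon}.
\tag{A4}
$$

## Appendix B: Steps used to calculate the three-parton amplitudes

The tables follow from Eq. (6) and include the instantaneous terms. To simplify their sums we use

$$
M^2=q\bar v_q+l\bar v_l+k\bar v_k,\qquad zM^2=\frac{y'}u|q|^2+\frac xy|l|^2+l\bar q+q\bar l .
$$

For some helicities the energy denominator cancels, as is known for multi-gluon wave functions [19].

### 1. Quark to quark and two gluons

The gluons $l$ and $q$ have colors $a$ and $d$. Write $W=T^dT^aQ+T^aT^d\tilde Q+[T^a,T^d]H$. In $Q$ the gluon $l$ is emitted first, and in $\tilde Q$ the gluon $q$ is emitted first. The term $H$ contains the three-gluon vertex and the instantaneous gluon.

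| $\lambda_l\lambda_q$ | $Q$ | $\tilde Q$ | $H$ |
|---|---|---|---|
| $++$ | $(\bar v_q-\bar v_k)/l$ | $(\bar v_l-\bar v_k)/q$ | $(\bar v_q-\bar v_l)/K$ |
| $--$ | $(y'v_q+l)/\bar l$ | $(xv_l+q)/\bar q$ | $z(v_q-v_l)/\bar K$ |
| $-+$ | $y'(\bar v_q-\bar v_k)/\bar l$ | $v_l/q$ | $(u^2\rho+zy^2\bar\rho+y-u)/w^2$ |
| $+-$ | $v_q/l$ | $x(\bar v_l-\bar v_k)/\bar q$ | $(y^2\rho+zu^2\bar\rho+y-u)/w^2$ |

Here $\rho=(v_q-v_l)/K$, which tends to $-1/y$ at large $\ell$. Multiplying by $T^dT^a$ on the left gives the color sum of Section IV B, with $W^0=Q+\tilde Q$ and $W^1=Q-H$. We find

$$
W^0_{++}=\frac{M^2}{lq},\qquad W^0_{--}=\frac{zM^2}{\bar l\bar q},\qquad W^0_{-+,\infty}=\frac{y'}z-\frac1x,\qquad W^0_{+-,\infty}=0,
$$

$$
W^1_{++}=\frac{M^2}{lK},\qquad W^1_{--}=\frac{zM^2}{\bar l\bar K},\qquad W^1_{-+,\infty}=\frac{ux}{yzw},\qquad W^1_{+-,\infty}=\frac{ux}{yw}.
$$

Equations (A1) and (A2) give the table in Section IV B.

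### 2. Gluon to quark, antiquark and gluon

The target has color $c$. The final partons are the quark $(z,k)$, the antiquark $(u,q)$ and the gluon $(y,l)$ of color $a$. Write $W=T^aT^cQ+T^cT^a\tilde Q+[T^a,T^c]H$. The three terms describe emission from the quark, the antiquark and the gluon. With $v_K=K/w$ and $v_G=-l/y'$:

| $\lambda_G\lambda_l$ | $Q$ | $\tilde Q$ | $H$ |
|---|---|---|---|
| $++$ | $-\frac{x(\bar v_l-\bar v_k)}{\bar q}$ | $\frac{z(\bar v_l-\bar v_K)}{\bar K}+\frac1w$ | $\frac{v_G-v_q}{y'l}+\frac{y^2(\bar v_G-\bar v_k)}{y'\bar l}+\frac{1+y}{y'^2}$ |
| $+-$ | $-\frac{xv_l+q}{\bar q}$ | $\frac{z(v_l-v_q)}{\bar K}$ | $\frac{y'(v_G-v_q)}{\bar l}$ |
| $-+$ | $\frac{u(\bar v_l-\bar v_k)}{q}$ | $-\frac{w(\bar v_l-\bar v_K)}{K}$ | $\frac{y'(\bar v_G-\bar v_k)}{l}$ |
| $--$ | $\frac{uv_l}{q}-1$ | $-\frac{w(v_l-v_q)}{K}$ | $\frac{\bar v_G-\bar v_k}{y'\bar l}+\frac{y^2(v_G-v_q)}{y'l}+\frac{1+y}{y'^2}$ |

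The trace with $T^cT^a$ gives the color sum of Section IV C, with $W^0=Q+\tilde Q$ and $W^1=Q+H$. We find

$$
W^0_{+-}=-\frac{zM^2}{\bar K\bar q},\qquad W^0_{-+}=\frac{uM^2}{Kq},\qquad W^0_{++,\infty}=\frac xy,\qquad W^0_{--,\infty}=-\frac wy-\frac1x,
$$

$$
W^1_{+-}=-\frac{zM^2}{\bar l\bar q},\qquad W^1_{-+}=\frac{uM^2}{lq},\qquad W^1_{++,\infty}=\frac{xy}{y'z},\qquad W^1_{--,\infty}=\frac{1+yz}{y'z}-\frac1x .
$$

Equations (A1) and (A2) give the table in Section IV C.

### 3. Pair annihilation in the gluon state

Now hold $(y,l)$ fixed, and let $\ell=q+(u/y')\,l$ be the relative momentum of the pair, with $u+z=y'$. At large $\ell$, $M^2\simeq y'|\ell|^2/(uz)$.

After the sum over pair helicities, the integral of $W^0$ vanishes by charge conjugation. Since ${\rm Tr}\,(T^d[T^a,T^c])=-T_F(T_A^d)_{ac}$,

$$
J^d=-\frac{2a_sT_F}{\sqrt y}\,T_A^d\int_0^{y'}du\int\frac{d^2\ell}\pi\sum_{\rm hel}\frac{W^1}{M^2}.
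$$

For spectator helicity $+$, the sum contains $W^1_{++}+\overline{W^1_{--}}$. The first two terms of $H_{++}$ and of $H_{--}$ are linear in $\ell$ and drop out. The remainder tends to $-(1-u)/z-1+2(1+y)/y'^2$. The coefficient of $-\ln|l|^2$ in the double integral is therefore

$$
\int_0^{y'}du\,\frac{uz}{y'}\Big[-\frac{1-u}z-1+\frac{2(1+y)}{y'^2}\Big]=\frac{3y+y^2}6 .
$$

For spectator helicity $-$, the sum is $(W^1_{+-}+\overline{W^1_{-+}})/M^2=(u-z)/(\bar l\bar q)$. By Eq. (A1), the double integral is

$$
\frac l{\bar l}\int_0^{y'}du\,\frac{u(z-u)}{y'}=-\frac{y'^2}6\,\frac l{\bar l}.
$$

These two results give Eq. (16).
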